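\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\VA}{\mathcal V}
\newcommand{\Sh}{\mathcal S}
\newcommand{\VV}{\mathbb V}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\TT}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\rr}{\mathbf r}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator{\Mfld}{Mfld}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
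\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Compactification of Topological-Holomorphic Factorization Algebras]
{On the Compactification of Topological-Holomorphic Factorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\to SO(d)$ be a structure group with nonzero Euler class $e$. A $G$-equivariant topological-holomorphic factorization algebra on $\R^d\times\C$ has an $\Omega$-deformation, which is a vertex algebra over $H^\bullet(BG)$, and it can be compactified on every $d$-manifold $M$ with a $G$-structure. We prove two theorems on equivariantly formal algebras of this kind. First, apart from freeness and boundedness over $H^\bullet(BG)$, the only constraint on the $\Omega$-deformation is commutativity modulo $e$. Second, a freely generated $\Omega$-deformation determines the cohomology of the compactification on every $M$, through an explicit presentation in terms of intersection theory. As applications, we obtain vertex algebras for oriented four-manifolds with the central charges of Feigin and Gukov, and vertex algebras for Calabi--Yau threefolds with the central charge of Maldacena, Strominger and Witten.
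\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The observables of a field theory that is topological along $\R^d$ and holomorphic along $\C^n$ form a topological-holomorphic factorization algebra. Li, Yang and Zhou \cite{LYZ} proved that the de Rham--Dolbeault algebras of the configuration spaces of $\R^d\times\C^n$ are formal for $d\ge2$. They concluded that the local operators form a higher analog of a vertex algebra. This describes the theory on flat space. For $n=1$, a principal use of these theories is to place them on $M\times\C$ and compactify, so that each $d$-manifold $M$ produces a vertex algebra. In this paper we determine which operator product expansions occur for theories that can be placed on curved manifolds, and we compute their compactifications.

Throughout, $G$ is a compact connected Lie group with a homomorphism $G\to SO(d)$, $d\ge2$, whose Euler class
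$$
e\in R:=H^\bullet(BG;\C)
$$
is nonzero. In particular $d$ is even. Our three families of examples are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $G$ & $\Omega$-deformation & central charge on $M$\\
\hline
$2$ & $SO(2)$ & a filtered vertex algebra & $\chi\, c$\\
\hline
$4$ & $SO(4)$ & $\mathcal W(\mathfrak g)$ & $r\chi+h^\vee\dim\mathfrak g\,(2\chi+3\sigma)$\\
\hline
$6$ & $SU(3)\times U(1)$ & $\mathcal W_{1+\infty}$ & $D^3+c_2\cdot D$\\
\hline
\end{tabular}
\end{center}

\subsection{Formality and the \texorpdfstring{$\Omega$}{Omega}-deformation}

We model a theory with $G$-symmetry by a \emph{$G$-algebra}: an algebra $\A$ over the little $d$-disks with $G$-structure, with values in homotopy vertex algebras. Its \emph{$\Omega$-deformation} is the equivariant cohomology of its local operators,
$$
\Omega(\A)=H^\bullet\bigl(\A(\R^d)^{hG}\bigr).
$$
We call $\A$ \emph{equivariantly formal} if $H^\bullet\A(\R^d)$ is bounded below in each conformal weight and all its classes lift to $\Omega(\A)$.

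\begin{defn}\label{def:e-comm}
A vertex algebra $V$ over $R$ is \emph{$e$-commutative} if each conformal weight space is a free graded $R$-module, bounded below in degree, and
$$
a_{(n)}b\in eV\qquad\text{for all }a,b\in V,\ n\ge0.
$$
We then write $\{a_{(n)}b\}=e^{-1}a_{(n)}b$. We say that $V$ is \emph{freely generated} by a bigraded subspace $E$ if $\bar V=V/R^{>0}V$ is the free graded commutative algebra on $\C[T]\otimes E$.
\end{defn}

\begin{thm}[Realization; see Proposition \ref{prop:necessary} and Theorem \ref{thm:realization}]\label{thm:A}
A vertex algebra over $R$ is the $\Omega$-deformation of an equivariantly formal $G$-algebra if and only if it is $e$-commutative.
\end{thm}

Thus one divisibility condition on an ordinary vertex algebra produces a factorization algebra on $M\times\C$ for every $G$-manifold $M$, with all of its higher homotopies.

The interpretation of the $\Omega$-background through equivariant disk algebras is due to Beem, Ben-Zvi, Bullimore, Dimofte and Neitzke \cite{BBBDN}. Butson \cite[Theorem 1.3.2]{But} identified circle-equivariant algebras on $\R^2\times\C$ with filtered quantizations, using a chiral Poisson additivity theorem of Rozenblyum. So the case $G=SO(2)$ of Theorem \ref{thm:A} is essentially his. In higher dimensions he proposed the existence of an algebra realizing $\mathcal W(\mathfrak{gl}_r)$ \cite[Proposal 1.5.1]{But}.

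Our proof uses the equivariant model of configuration spaces found by Khoroshkin and Willwacher \cite{KW}. This model has an extra grading. We use the grading to make the intersection product of chains coherent, by the principle that purity implies formality \cite{CH,BCH}. The idea of building field theories from a homotopy Frobenius structure on chains, and its link with formality, goes back to Johnson-Freyd \cite{JF}; see also \cite{NW}.

\subsection{Compactification}

The compactification of $\A$ on $M$ is the factorization homology $\A(M)=\int_M\A$.

\begin{thm}[Compactification; see Theorem \ref{thm:compactification}]\label{thm:B}
Let $\A$ be any equivariantly formal $G$-algebra such that $V=\Omega(\A)$ is freely generated by $E$. For every $G$-manifold $M$, the vertex algebra $H^\bullet\A(M)$ is presented by generators $J_\alpha(a)$, linear in $\alpha\in H_\bullet(M)$ and $a\in V$, and relations
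\begin{gather}
J_\alpha(ra)=J_{r\frown\alpha}(a),\qquad J_\alpha(Ta)=TJ_\alpha(a),\qquad J_\alpha(\vac)=\epsilon(\alpha)\vac,\label{rel1}\\
J_\alpha(a_{(-1)}b)=\sum(-1)^{|b||\alpha'|}J_{\alpha'}(a)_{(-1)}J_{\alpha''}(b),\label{rel2}\\
J_\alpha(a)_{(n)}J_\beta(b)=(-1)^{|b||\alpha|}J_{\alpha\cap\beta}\bigl(\{a_{(n)}b\}\bigr),\qquad n\ge0.\label{rel3}
\end{gather}
Here $r\in R$ acts as a characteristic class, $\epsilon$ is the augmentation, $\alpha\mapsto\sum\alpha'\otimes\alpha''$ is the coproduct, and $\cap$ is the intersection product. Moreover, $H^\bullet\A(M)$ is freely generated by $E\otimes H_\bullet(M)$.
\end{thm}

The manifold need not be compact, simply connected or formal, and it need not have any symmetry. The flat-space algebra $\bar V=H^\bullet\A(\R^d)$ does not suffice to determine the answer (Remark \ref{rem:flat}).

Factorization homology is well understood for enveloping algebras of Lie algebras \cite{Kn}, and it is used to quantize mapping stacks out of framed manifolds in \cite{FGK}. Theorem \ref{thm:B} allows nonlinear operator products and nonzero characteristic classes. Relations of this shape occur for operators on moduli of sheaves on surfaces \cite{Lehn,Neg}. That equivariant flat space should determine all manifolds is in the spirit of \cite{EGL}.

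\subsection{Vertex Algebras from Manifolds}

Feigin and Gukov \cite{FG} study conjectural vertex algebras $\mathrm{VOA}[M_4]$ attached to four-manifolds. Butson suggested approximating them by factorization homology, conditionally on his proposal, and set the goal of computing the result for toric surfaces \cite[Section 1.5]{But}. Theorems \ref{thm:A} and \ref{thm:B} construct this approximation and compute it for all oriented four-manifolds (Theorem \ref{thm:four}; see Corollary \ref{cor:toric} for the toric formula). Its central charge is the predicted one, namely $13\chi+18\sigma$ for $\mathfrak{sl}_2$. It depends only on the oriented cohomology ring.

In dimension six we construct a form of $\mathcal W_{1+\infty}$ that is invariant under the triality of \cite{GG,Pro} and commutative modulo the Euler class. Another integral form appears in \cite{GRZ}, and vertex algebras for divisors in toric threefolds are constructed in \cite{But2}.

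\begin{thm}[see Theorem \ref{thm:CY}]
A compact Calabi--Yau threefold $Y$ and a class $D\in H^2(Y;\Z)$ determine a conformal vertex algebra, freely generated by one copy of $H_\bullet(Y)$ in each conformal weight $1,2,3,\dots$, with central charge $D^3+c_2(Y)\cdot D$.
\end{thm}

This number is the left-moving central charge of the string of Maldacena, Strominger and Witten \cite{MSW}.

We do not claim that $\Omega(\A)$ determines $\A$ up to equivalence, and we do not compare $G$-algebras with analytic factorization algebras. Without free generation we obtain only a homomorphism in Theorem \ref{thm:B}. Our algebras contain only descendants of local operators, whereas the physical ones also contain wrapped extended operators.

\subsection{Outline of the Paper}
\begin{itemize}
\item Section \ref{sec:def}: We define $G$-algebras and their $\Omega$-deformations.
\item Section \ref{sec:chains}: We show that natural operations on chains are detected on fixed points.
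\item Section \ref{sec:comp}: We prove Theorem \ref{thm:B}. This does not use formality.
\item Section \ref{sec:formal}: We make all natural operations on chains coherent.
\item Section \ref{sec:real}: We prove Theorem \ref{thm:A}.
\item Section \ref{sec:app}: We work out the examples in dimensions $2$, $4$ and $6$.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item Coefficients are complex. Degrees are cohomological, so $H_k(M)$ has degree $-k$. Signs are governed by the degree.
\item $\DD$ is the derived $\infty$-category of $\C$. The complex of homotopy coherent natural transformations is denoted by $\Nat$.
\item $T$ is the translation operator of a vertex algebra.
\item A partition is identified with its set of blocks.
\end{itemize}

\section{Equivariant Topological-Holomorphic Factorization Algebras}\label{sec:def}

\subsection{Homotopy Vertex Algebras}

All our vertex algebras have a conformal weight grading by $\frac12\Z_{\ge0}$, independent of the degree. If $a,b$ have weights $\Delta,\Delta'$, then $a_{(n)}b$ has weight $\Delta+\Delta'-n-1$. For fixed weights the Borcherds identity is therefore a finite sum. So vertex algebras are the algebras over a colored $\C$-linear operad.

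We write $\VA(\mathcal C)$ for the algebras over this operad in an additive $\C$-linear symmetric monoidal $\infty$-category $\mathcal C$. They are the linear symmetric monoidal functors to $\mathcal C$ from the ordinary such category freely generated by a vertex algebra. The tensor product of vertex algebras makes this free category a cocommutative coalgebra. Hence $\VA(\mathcal C)$ is symmetric monoidal, naturally in $\mathcal C$.

We put $\VA=\VA(\DD)$. Tensor products and sifted colimits in $\VA$ are computed on underlying weight-graded complexes. For every $\infty$-category $\mathcal E$ we have $\VA(\Fun(\mathcal E,\DD))=\Fun(\mathcal E,\VA)$, where functor categories carry the pointwise tensor product.

\subsection{\texorpdfstring{$G$}{G}-algebras}

Let $\Mfld^G$ be the $\infty$-category of smooth finitary $d$-manifolds with a $G$-structure on the tangent bundle, and their open embeddings \cite{AF,AFT}. Let $\Disk^G$ be the full subcategory on the manifolds $S\times\R^d$, with $S$ a finite set. Both are symmetric monoidal under disjoint union.

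\begin{defn}
A \emph{$G$-algebra} is a symmetric monoidal functor $\A:\Disk^G\to\VA$. Its compactification on a $G$-manifold $M$ is
$$
\A(M)=\colim_{U\in\Disk^G_{/M}}\A(U).
$$
\end{defn}

This is the translation-invariant version of the model used in \cite{But}. We recall three standard facts \cite{AF,AFT}. The category $\Disk^G_{/M}$ is sifted. The colimit of the spaces $U$ over it is $M$. Finally, for a collar gluing $M=M_-\cup_{N\times\R}M_+$ there is an equivalence
\begin{equation}\label{eq:gluing}
\A(M)\simeq\A(M_-)\otimes_{\A(N\times\R)}\A(M_+).
\end{equation}

The group $G$ acts on $\A(\R^d)$, and $V=\Omega(\A)$ is a vertex algebra over $R$. Fixed points are taken in each conformal weight separately. Suppose that $\A$ is equivariantly formal. Lifting a basis of $H^\bullet\A(\R^d)$ shows that the action on the underlying complex is trivial. By boundedness, $V$ is then free over $R$, and
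\begin{equation}\label{eq:kunneth}
H^\bullet\A(S\times\R^d)=\bar V^{\otimes S},\qquad H^\bullet\bigl(\A(S\times\R^d)^{hG^S}\bigr)=V^{\otimes S}
\end{equation}
as vertex algebras. The tensor products are over $\C$.

\section{Natural Operations on Chains}\label{sec:chains}

This section has three parts.
\begin{itemize}
\item \ref{sec:fixed}: We define restriction to fixed points.
\item \ref{sec:localization}: We prove that this restriction is injective.
\item \ref{sec:H}: We find all natural operations between tensor powers of chains.
\end{itemize}

To keep track of disjoint unions, we fix a finite set $P$ of colors and put $\Disk_P=(\Disk^G)^P$. Finite sets are colored by $P$, maps preserve colors, and the blocks of a partition are monochromatic. Section \ref{sec:comp} uses only one color.

\subsection{Restriction to Fixed Points}\label{sec:fixed}

An object $X$ of the category $\MM_P$ assigns a graded $R^{\otimes S}$-module $X(S)$ to each colored set $S$, functorially in injections. The tensor product is $X(S)\otimes_{R^{\otimes S}}X'(S)$. We call $X$ torsion-free if every $X(S)$ is torsion-free. A functor $Y:\Disk_P\to\DD$ gives an object
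$$
Y^\flat(S)=H^\bullet\bigl(Y(S\times\R^d)^{hG^S}\bigr)
$$
of $\MM_P$, and $Y\mapsto Y^\flat$ is lax symmetric monoidal.

For a colored set $I$ and $U\in\Disk_P$, let $U^I$ be the space of color-preserving maps $I\to U$. Put
$$
C^I(U)=C_\bullet(U^I),\qquad\text{so that}\qquad C^I\otimes C^J\simeq C^{I\sqcup J}.
$$
We write $C$ when $I$ is a point. The module $(C^I)^\flat(S)$ is free on the maps $g:I\to S$. The generator $[g]$ is the tuple that places $i$ at the center of the disk $g(i)$. Each $g$ factors uniquely as the quotient by a partition followed by an injection. Hence
\begin{equation}\label{eq:sharp}
X^\sharp(I):=\Hom^\bullet_{\MM_P}\bigl((C^I)^\flat,X\bigr)=\prod_{\lambda}X(\lambda),
\end{equation}
where $\lambda$ runs over the partitions of $I$. We write $x_\lambda$ for the components of $x$. The component at the discrete partition is the \emph{leading term} of $x$.

\subsection{The Localization Lemma}\label{sec:localization}

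Put $e^\lambda=\bigotimes_{B\in\lambda}e^{|B|-1}\in R^{\otimes\lambda}$.

\begin{lem}\label{lem:loc}
Let $Y:\Disk_P\to\DD$ be a functor with $Y^\flat$ torsion-free.
\begin{enumerate}
\item The map $\flat:H^\bullet\Nat(C^I,Y)\to\prod_\lambda Y^\flat(\lambda)$ is injective. It is bijective if $|I|\le1$.
\item Let $x\in H^\bullet\Nat(C^I,Y)$ satisfy $x_\lambda=0$ whenever $|\lambda|>q$. Then $x_\lambda$ is divisible by $e^\lambda$ whenever $|\lambda|=q$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $I=\emptyset$ holds because the empty manifold is an initial object. Let $I\neq\emptyset$. Let $U^I_{>q}\subset U^I$ be the open set of tuples with more than $q$ distinct entries, and put
$$
N_q=\Nat\bigl(U\mapsto C_\bullet(U^I,U^I_{>q}),\,Y\bigr).
$$
Then $N_0=0$ and $N_{|I|}=\Nat(C^I,Y)$.

The complement of $U^I_{>q}$ in $U^I_{>q-1}$ is the disjoint union of the closed submanifolds $\Conf_\lambda(U)$ with $|\lambda|=q$. Let $\nu_\lambda\subset(\lambda\times\R^d)^I$ consist of the tuples that place each $i$ in the disk of its block and have sum zero on every block. It is an oriented representation of $G^\lambda$ with Euler class $e^\lambda$. Evaluating embeddings on $\nu_\lambda$ gives a map, natural in $U$,
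$$
\bigoplus_{|\lambda|=q}\Bigl(C_\bullet\Emb^G(\lambda\times\R^d,U)\otimes C_\bullet(\nu_\lambda,\nu_\lambda\setminus0)\Bigr)_{hG^\lambda}
\longrightarrow C_\bullet(U^I_{>q-1},U^I_{>q}).
$$
Up to homotopy, $\Emb^G(\lambda\times\R^d,U)$ is the principal $G^\lambda$-bundle of frames over $\Conf_\lambda(U)$. The associated bundle with fiber $\nu_\lambda$ is the normal bundle. So the map is an equivalence, by the tubular neighborhood theorem.

The Yoneda lemma and the Thom isomorphism now give an exact sequence
$$
H^\bullet(N_{q-1})\longrightarrow H^\bullet(N_q)\overset{\theta}{\longrightarrow}\bigoplus_{|\lambda|=q}Y^\flat(\lambda)[-\dim\nu_\lambda].
$$
Let $x\in H^\bullet(N_q)$. For $|\lambda|>q$, the fixed point that defines $x_\lambda$ lies in $U^I_{>q}$, so $x_\lambda=0$. For $|\lambda|=q$, it is the origin of $\nu_\lambda$, so $x_\lambda=e^\lambda\theta(x)_\lambda$. Since $Y^\flat$ is torsion-free, $x$ lifts to $H^\bullet(N_{q-1})$ as soon as its components with $q$ blocks vanish. Descending induction on $q$ proves (2) and injectivity. If $|I|=1$, then $\flat=\theta$, which is bijective because $N_0=0$.
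\end{proof}

\subsection{The Category of Operations}\label{sec:H}

There are two evident kinds of operations.
\begin{itemize}
\item For a map $g:J\to I$ and $r\in R^{\otimes I}$, let $\kappa_{g,r}:C^I\to C^J$ be the cap product with $r$ followed by the map induced by $U^I\to U^J$. Its leading term is $r[g]$. Special cases are the diagonal $\delta:C\to C\otimes C$ and the augmentation $\epsilon$.
\item The Thom isomorphism for the diagonal gives the intersection product $\mu:C\otimes C\to C$, of degree $d$. On fixed points it sends $[s]\otimes[s]$ to $e[s]$, and it kills $[s]\otimes[s']$ for $s\ne s'$.
\end{itemize}
By Lemma \ref{lem:loc}, $\mu$ is associative and commutative up to homotopy. It therefore defines an operation $C^I\to C^{J}$ for every surjection $I\to J$, compatibly with composition. In particular we have $\mu_\lambda:C^I\to C^\lambda$.

For $y\in X^\sharp(\lambda)$, the element $y\circ\mu_\lambda$ is \emph{triangular}: its $\lambda$-component is $e^\lambda$ times the leading term of $y$, and its other nonzero components have fewer blocks.

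\begin{defn}
Let $\HH_P$ be the full subcategory of the homotopy category of $\Fun(\Disk_P,\DD)$ on the finite sums of shifts of the $C^I$.
\end{defn}

\begin{cor}\label{cor:H}
The symmetric monoidal functor $\flat:\HH_P\to\MM_P$ is faithful. Every operation $C^I\to C^J$ is a sum of operations $\kappa_{g,r}\circ\mu_\lambda$.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{lem:loc}(1). The leading terms of the $\kappa_{g,r}$ span $(C^J)^\flat(\lambda)$. By Lemma \ref{lem:loc}(2) and triangularity, we can remove all components of a given operation by subtracting operations $\kappa_{g,r}\circ\mu_\lambda$, in order of decreasing $|\lambda|$.
\end{proof}

\section{The Compactification Theorem}\label{sec:comp}

In this section $\A$ is an equivariantly formal $G$-algebra and $V=\Omega(\A)$.

\subsection{Descendants}

By \eqref{eq:kunneth}, $\A^\flat(S)=V^{\otimes S}$. By Lemma \ref{lem:loc}(1), every $a\in V$ determines a unique class
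$$
J(a)\in H^\bullet\Nat(C,\A)\qquad\text{with}\qquad J(a)^\flat[s]=a^{(s)},
$$
where $a^{(s)}$ is $a$ placed in the factor $s$. The vertex operations of $\A$ give classes $J(a)_{(n)}J(b)\in H^\bullet\Nat(C\otimes C,\A)$.

\begin{prop}\label{prop:necessary}
The vertex algebra $V$ is $e$-commutative, and
\begin{gather}
J(ra)=J(a)\circ r,\qquad J(Ta)=TJ(a),\qquad J(\vac)=\vac\circ\epsilon,\label{J1}\\
J(a_{(-1)}b)=\bigl(J(a)_{(-1)}J(b)\bigr)\circ\delta,\label{J2}\\
J(a)_{(n)}J(b)=J\bigl(\{a_{(n)}b\}\bigr)\circ\mu,\qquad n\ge0.\label{J3}
\end{gather}
\end{prop}

\begin{proof}
Let $n\ge0$. The leading term of $J(a)_{(n)}J(b)$ is $(a\otimes\vac)_{(n)}(\vac\otimes b)=0$. Its other component is $a_{(n)}b$, which is therefore divisible by $e$, by Lemma \ref{lem:loc}(2). In each of the stated identities the two sides have the same components. They are equal by Lemma \ref{lem:loc}(1).
\end{proof}

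\subsection{The Presentation}

\begin{defn}
Let $V[M]$ be the vertex algebra with generators $J_\alpha(a)$ and relations \eqref{rel1}--\eqref{rel3}. The generator $J_\alpha(a)$ has degree $|a|+|\alpha|$ and the same conformal weight as $a$.
\end{defn}

\begin{thm}\label{thm:compactification}
There is a homomorphism $V[M]\to H^\bullet\A(M)$, natural in $M$. If $V$ is freely generated by $E$, it is an isomorphism, and symmetrized normally ordered products give a linear isomorphism
$$
\Sym\bigl(\C[T]\otimes E\otimes H_\bullet(M)\bigr)\cong H^\bullet\A(M).
$$
\end{thm}

\begin{proof}
Since $\Disk^G_{/M}$ is sifted, the functor $M\mapsto C_\bullet(M)^{\otimes I}$ is the left Kan extension of $C^I$. So the classes $J(a)$ and the identities \eqref{J1}--\eqref{J3} extend uniquely to $\Mfld^G$. Put $J_\alpha(a)=J(a)(\alpha)\in H^\bullet\A(M)$. On cohomology the identities become \eqref{rel1}--\eqref{rel3}. This defines the homomorphism.

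Now let $V$ be freely generated, and put $E'=\C[T]\otimes E$. Choosing representatives of the classes $J(a)$ on a basis gives a natural transformation $E'\otimes C\to\A$. Symmetrization followed by the right-nested $(-1)$-product gives
$$
\Sym^q(E'\otimes C)\to(E'\otimes C)^{\otimes q}\to\A^{\otimes q}\to\A.
$$
We sum over $q$ to obtain a natural transformation of weight-graded complexes
\begin{equation}\label{eq:PBW}
\Sym(E'\otimes C_\bullet(M))\longrightarrow\A(M).
\end{equation}
For $M=S\times\R^d$, the map on cohomology is the multiplication map $\Sym(E')^{\otimes S}\to\bar V^{\otimes S}$ of a commutative vertex algebra. It is an isomorphism by hypothesis. Both sides of \eqref{eq:PBW} are left Kan extended from $\Disk^G$, because $\Sym$ preserves sifted colimits. Hence \eqref{eq:PBW} is an equivalence for all $M$. In other words, the symmetrized monomials in the $T^kJ_\alpha(u)$, $u\in E$, form a basis of $H^\bullet\A(M)$.

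It remains to show that the same monomials span $W=V[M]$. We use Li's decreasing filtration \cite{Li}. Its associated graded algebra is commutative, and it is generated as a differential algebra by $W/W_{(-2)}W$. Its $p$-th term lies in conformal weights at least $p$, so the filtration is finite in each weight. It thus suffices to show that the $J_\alpha(u)$ generate the commutative algebra $W/W_{(-2)}W$.

By \eqref{rel3}, the span of all the $J_\alpha(a)$ is closed under nonnegative products. So these elements generate $W/W_{(-2)}W$. By the graded Nakayama lemma, each $a$ is an $R$-linear combination of normally ordered monomials in $E'$. Relations \eqref{rel1} and \eqref{rel2} then express $J_\alpha(a)$ as a normally ordered polynomial in the $T^kJ_\beta(u)$.
\end{proof}

\subsection{Central Charge and Torus Localization}

Assume in this subsection that $V$ is freely generated.

\begin{cor}\label{cor:c}
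Let $\tau\in V$ have degree $d$. Suppose that $\tau/e$ is a conformal vector of $V[e^{-1}]$ with central charge $\gamma/e$, where $\gamma\in R$. If $M$ is closed, then $J_{[M]}(\tau)$ is a conformal vector of $H^\bullet\A(M)$ with central charge $\int_M\gamma$.
\end{cor}

\begin{proof}
Put $L=J_{[M]}(\tau)$. By \eqref{rel3}, $L_{(n)}J_\alpha(a)=J_\alpha((\tau/e)_{(n)}a)$ for $n\ge0$. So $L_{(0)}$ is $T$ and $L_{(1)}$ is the conformal weight, first on generators and hence everywhere. Also $L_{(2)}L=0$, and $L_{(3)}L=\frac12J_{[M]}(\gamma\vac)=\frac12\int_M\gamma\cdot\vac$ by \eqref{rel1}.
\end{proof}

\begin{rem}\label{rem:flat}
For any $\gamma\in R^d$, the element $\tau=eL$ of the Virasoro algebra of central charge $\gamma/e$ freely generates an $e$-commutative vertex algebra. Its reduction $\bar V$, with the induced bracket, is independent of $\gamma$. The central charge $\int_M\gamma$ of the compactification is not.
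\end{rem}

Let a torus $\TT$ act on a closed $G$-manifold $M$ with finitely many fixed points, and put $\Lambda=H^\bullet(B\TT)$. A fixed point $p$ gives a homomorphism $R\to\Lambda$. Let $e_p$ be the image of $e$, and let $V_p=V\otimes_R\Lambda$.

\begin{cor}\label{cor:toric}
Suppose that $M$ has no odd cohomology and that $E$ lies in positive conformal weights. Then $H^\bullet(\A(M)^{h\TT})$ is the $\Lambda$-subalgebra of $\Frac(\Lambda)\otimes_\Lambda\bigotimes_pV_p$ generated by the elements
$$
\sum_p\frac{\alpha|_p}{e_p}\,a^{(p)},\qquad \alpha\in H^\bullet_\TT(M),\quad a\in V.
$$
Here the tensor products are over $\Lambda$.
\end{cor}

\begin{proof}
The equivalence \eqref{eq:PBW} is natural, hence equivariant. The action on $C_\bullet(M)$ is trivial up to equivalence, since there is no odd cohomology. So $H^\bullet(\A(M)^{h\TT})$ is the free $\Lambda$-module $\Sym_\Lambda(E'\otimes H^\TT_\bullet(M))$, and it is generated by the equivariant descendants. The same holds for an invariant union of disks around the fixed points, where the result is $\bigotimes_pV_p$. By the localization theorem, the inclusion of these disks is an isomorphism on $H^\TT_\bullet$ over $\Frac(\Lambda)$, and $\alpha\frown[M]=\sum_p(\alpha|_p/e_p)[p]$.
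\end{proof}

\section{Equivariant Formality}\label{sec:formal}

The relations in $\HH_P$ hold only up to homotopy. We make them coherent in two steps.
\begin{itemize}
\item \ref{sec:model}: We recall the equivariant model of the little disks, and add units.
\item \ref{sec:purity}: We lift $\HH_P$ to $\Fun(\Disk_P,\DD)$.
\end{itemize}

\subsection{The Model for Configuration Spaces}\label{sec:model}

Let $\mathcal T$ be the algebraic theory of one-colored symmetric operads. Its objects are finite lists $\rr=(r_1,\dots,r_k)$ of arities. Operads in spaces are the same as product-preserving functors from $\mathcal T$ to the $\infty$-category of spaces \cite{Ber}. Let $\mathcal T^{nu}$ be the theory of operads without arity zero.

Let $E_d$ be the little disks operad, with $E_d(0)$ a point, and put $E_d(\rr)=\prod_iE_d(r_i)$. The cohomology of $E_d(\rr)$ is generated by the Arnold classes $\omega_{ij}$ of degree $d-1$. Define the CDGA
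$$
K(\rr)=R\otimes H^\bullet(E_d(\rr)),\qquad \mathrm d\omega_{ij}=e.
$$
Since $d$ is even, the differential respects the relations among the $\omega_{ij}$. The structure maps send generators to generators, so $K$ is a contravariant functor on $\mathcal T$. It has an \emph{auxiliary grading}, in which $R^i$ has auxiliary degree $i$ and $\omega_{ij}$ has auxiliary degree $d$. The differential and the structure maps preserve this grading.

\begin{thm}[Khoroshkin--Willwacher {\cite[Theorems 1.1 and 1.6]{KW}}]\label{thm:KW}
On $\mathcal T^{nu}$, the functors $K$ and $\rr\mapsto C^\bullet(E_d(\rr)_{hG})$ are equivalent as diagrams of commutative algebras under $R\simeq C^\bullet(BG)$.
\end{thm}

In \cite{KW} this is stated for $G=SO(d)$ and Kontsevich's graph model. The twisting differential there removes an edge and multiplies by the Euler class. The graph model maps quasi-isomorphically onto $K$ by killing the graphs with internal vertices. The case $d=2$ goes back to \cite{GS,Sev}. The statement for general $G$ follows by base change along $BG\to BSO(d)$.

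We also need arity zero. The next argument is of the kind used in \cite{HKK}.

\begin{lem}\label{lem:units}
The equivalence of Theorem \ref{thm:KW} extends to $\mathcal T$.
\end{lem}

\begin{proof}
A point $b\in BG$ makes $\C$ into an algebra $\C_b$ over $R\simeq C^\bullet(BG)$. Let $\mathcal O_b(\rr)$ be the space of maps of commutative $R$-algebras $K(\rr)\to\C_b$. Since $K$ takes products to derived tensor products, this defines an operad $\mathcal O$ with a $G$-action. The spaces $\mathcal O(0)$ and $\mathcal O(1)$ are contractible. By adjunction, maps of diagrams $K\to C^\bullet((E_d)_{hG})$ are the same as equivariant maps of operads $E_d\to\mathcal O$. This holds both on $\mathcal T$ and on $\mathcal T^{nu}$.

A nonunital map $E_d\to\mathcal O_b$ is a nonunital $E_d$-algebra structure on the generating object of the symmetric monoidal envelope of $\mathcal O_b$. The point of $\mathcal O_b(0)$ is a quasi-unit for it, because $\mathcal O_b(1)$ is contractible. By \cite[Theorem 5.4.4.5]{HA}, unital and quasi-unital $E_d$-algebras are equivalent. So the spaces of unital and nonunital maps $E_d\to\mathcal O_b$ agree, and hence so do their homotopy fixed points.

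The map of Theorem \ref{thm:KW} therefore extends to $\mathcal T$. The extension is an equivalence, because adding zeros to a list $\rr$ changes neither side.
\end{proof}

\subsection{Coherence of Natural Operations}\label{sec:purity}

A partially defined map $f:P\to P'$ gives a functor $\Disk_P\to\Disk_{P'}$. It recolors the disks, and discards those on whose color $f$ is undefined. We write $f^*$ for restriction along this functor. It sends $\HH_{P'}$ to $\HH_P$.

\begin{thm}\label{thm:section}
There are $\C$-linear symmetric monoidal functors of $\infty$-categories
$$
F_P:\HH_P\longrightarrow\Fun(\Disk_P,\DD),
$$
natural in $P$, that lift the inclusions into the homotopy categories. For one color, the composite of $F_P$ with evaluation at $\R^d$ is the functor $Y\mapsto Y^\flat(\mathrm{pt})$ followed by $\Mod(R)\to\Fun(BG,\DD)$.
\end{thm}

\begin{proof}
\emph{Step 1: a graded version of the functor category.}
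Let $\sigma=(S_0\to\dots\to S_m)$ be a chain of colored finite sets. Let $Z_\sigma$ be the space of functors $[m]\to\Disk_P$ that lift $\sigma$ along $\pi_0$. The category $\Disk^G$ is the symmetric monoidal envelope of $E_d\rtimes G$. Hence (compare \cite[Proposition 3.2]{BCH})
$$
Z_\sigma\simeq\prod_{s\in S_m}E_d(\rr_s)_{hG},
$$
where $\rr_s$ lists the sizes of the fibers of the maps $S_{i-1}\to S_i$ over the points that lie above $s$. Simplicial operators and partial maps of colors act on these products through morphisms of $\mathcal T$, diagonals and projections. Lemma \ref{lem:units} therefore gives equivalences
$$
C^\bullet(Z_\sigma)\simeq K_\sigma:=\bigotimes_{s\in S_m}K(\rr_s),
$$
natural in $\sigma$ and $P$. The tensor product is over $\C$.

The Segal space $[m]\mapsto\coprod_\sigma Z_\sigma$ presents $\Disk_P$. So the functor category is an end:
$$
\Fun(\Disk_P,\DD)\simeq\int_{[m]\in\Delta}\Fun\Bigl([m],\prod_\sigma\Fun(Z_\sigma,\DD)\Bigr).
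$$
Let $\Mod^{gr}(K_\sigma)$ be the $\infty$-category of dg modules with a compatible auxiliary grading, and put
$$
\GG_P=\int_{[m]\in\Delta}\Fun\Bigl([m],\prod_\sigma\Mod^{gr}(K_\sigma)\Bigr).
$$
The functors $\Mod^{gr}(K_\sigma)\to\Mod(C^\bullet(Z_\sigma))\to\Fun(Z_\sigma,\DD)$ are symmetric monoidal and natural. They give a symmetric monoidal functor $\GG_P\to\Fun(\Disk_P,\DD)$, natural in $P$.

\emph{Step 2: purity.}
Each $C^I$ is pulled back along $\pi_0$ from a functor on finite sets with values in finite-dimensional vector spaces. Tensoring these vector spaces with the $K_\sigma$ lifts $C^I$ to $\GG_P$. The lifts are compatible with tensor products and with the functors $f^*$.

Let $X=C^I$ and $Y=C^J$. By the end formula, $\Nat(X,Y)$ is the limit of a diagram with terms
$$
\Hom(X(S_i),Y(S_j))\otimes K_\sigma .
$$
The maps of this diagram preserve the auxiliary grading. Let $\Nat(X,Y)_w$ be the limit of its part of auxiliary degree $w$. This is a retract of $\Nat(X,Y)$. It is also the mapping complex in $\GG_P$ from $X$ to the twist $Y(w)$.

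The inclusion and the retraction commute with $\flat$, which is the projection to the terms with $m=0$. In these terms $K_\sigma=R^{\otimes S_0}$, where auxiliary degree equals degree. Since $\flat$ is injective by Lemma \ref{lem:loc}, we conclude that
$$
H^n\Nat(X,Y)_w=
\begin{cases}
H^n\Nat(X,Y)& n=w,\\
0& n\ne w.
\end{cases}
$$

\emph{Step 3: the lift.}
Consider the full subcategory of $\GG_P$ on the finite sums of the objects $C^I(w)[w]$. It is closed under tensor products and under the functors $f^*$. By Step 2, its mapping spaces are discrete and its functor to $\HH_P$ is an equivalence. Inverting this equivalence defines $F_P$.

For one color, evaluation at a one-point set sends this subcategory to the finite sums of the modules $R(w)[w]$ in $\Mod^{gr}(R)$. These form an ordinary category, which cohomology identifies with the finitely generated free graded $R$-modules. This proves the last claim.
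\end{proof}

\section{The Realization Theorem}\label{sec:real}

In this section $V$ is any $e$-commutative vertex algebra. We proceed as follows.
\begin{itemize}
\item \ref{sec:lattices}: We single out presheaves on $\HH_P$ whose values on disks can be computed.
\item \ref{sec:VV}: We construct such a presheaf from $V$.
\item \ref{sec:proof}: We apply $F_P$ to obtain a $G$-algebra.
\end{itemize}

\subsection{Lattices}\label{sec:lattices}

Let $\DD(\HH_P)$ be the derived $\infty$-category of additive presheaves on $\HH_P$, with the Day convolution product. For a presheaf $\YY$, let $\YY(I)$ be the graded vector space of its values on the shifts of $C^I$.

An additive symmetric monoidal functor from $\HH_P$ to a presentably symmetric monoidal stable $\infty$-category extends uniquely to a colimit-preserving symmetric monoidal functor on $\DD(\HH_P)$. We extend $F_P$ in this way. We also extend $Y\mapsto Y^\flat(S)$ to a functor $\Phi_S$ with values in the derived category of graded $R^{\otimes S}$-modules. On presheaves, $H^0\Phi$ is left adjoint to the functor $X\mapsto X^\sharp$ of \eqref{eq:sharp}.

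For a presheaf $\YY$, put
$$
\Theta_I(\YY)=\YY(I)\Big/\sum_{|\lambda|<|I|}\YY(\lambda)\circ\mu_\lambda .
$$

\begin{defn}
Let $X\in\MM_P$ be torsion-free. A \emph{lattice} for $X$ is a subpresheaf $\XX\subset X^\sharp$ such that the leading term induces an isomorphism $\Theta_I(\XX)\to X(I)$ for every $I$.
\end{defn}

By Corollary \ref{cor:H}, the presheaf represented by $C^J$ is a lattice for $(C^J)^\flat$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item If $\XX$ is a lattice for $X$, then $\Phi_S(\XX)\to X(S)$ is an equivalence for every $S$.
\item A morphism between connective objects of $\DD(\HH_P)$ is an equivalence if it becomes one under every $\Phi_S$.
\end{enumerate}
\end{lem}

\begin{proof}
The functors $\Theta_S$ and $H^0\Phi_S$ on presheaves preserve colimits and agree on representables, so they agree. The functor $\Theta_S$ depends only on the restriction of a presheaf to the category of surjections, acting through $\mu$.

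We claim that the restriction of a lattice $\XX$ is projective. By averaging, choose linear sections $s_I:X(I)\to\XX(I)$ of the leading term that commute with bijections. Consider
$$
\bigoplus_\lambda X(\lambda)\longrightarrow\XX(I),\qquad (y_\lambda)\longmapsto\sum_\lambda s_\lambda(y_\lambda)\circ\mu_\lambda .
$$
This map is surjective by induction on $|I|$. It is injective by triangularity, since $X$ is torsion-free. So the restriction of $\XX$ is induced from representations of symmetric groups. It is projective because the characteristic is zero.

A resolution of $\XX$ by sums of representables thus restricts to a projective resolution of a projective object. It stays exact after applying $\Theta_S$. This proves (1).

For (2), suppose that the cone is nonzero, and let $\YY$ be its top cohomology presheaf. Take $S$ of minimal size with $\YY(S)\ne0$. Then $\Theta_S(\YY)=\YY(S)$ is a nonzero cohomology group of the image of the cone under $\Phi_S$.
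\end{proof}

\subsection{The Lattice of a Vertex Algebra}\label{sec:VV}

Let $Q\subset P$. Put $V^{(p)}=V$ for $p\in Q$, and $V^{(p)}=R$ for $p\notin Q$. Define a vertex algebra $V_Q$ in $\MM_P$ by
$$
V_Q(S)=\bigotimes_{s\in S}V^{(\text{color of }s)},
$$
where injections act by inserting the vacuum. Then $V_Q^\sharp$ is a vertex algebra in presheaves.

For $a\in V^{(p)}$, define $J(a)\in V_Q^\sharp(\mathrm{pt})$ by $[s]\mapsto a^{(s)}$, where the point has color $p$. These elements satisfy \eqref{J1}--\eqref{J3} when the colors agree, as one sees on components. They commute when the colors differ. Let $\VV_Q\subset V_Q^\sharp$ be the smallest subpresheaf that contains all the $J(a)$ and is a vertex subalgebra.

\begin{prop}\label{prop:VV}
The presheaf $\VV_Q$ is a lattice for $V_Q$.
\end{prop}

\begin{proof}
Put
$$
N(a_1,\dots,a_q)=J(a_1)_{(-1)}\cdots J(a_q)_{(-1)}\vac\ \in\ \VV_Q(\{1,\dots,q\}).
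$$
Its leading term is $a_1\otimes\dots\otimes a_q$. Let $\XX_q$ be the subpresheaf generated by these elements with at most $q$ factors.

For $a,b$ of the same color, \eqref{J3} and the commutator formula give
\begin{equation}\label{eq:comm}
[J(a)_{(m)},J(b)_{(n)}]\,y=\sum_{j\ge0}\binom mj\Bigl(J\bigl(\{a_{(j)}b\}\bigr)_{(m+n-j)}\,y\Bigr)\circ(\mu\otimes1).
\end{equation}
Also $J(a)_{(-k-1)}=J(T^ka/k!)_{(-1)}$ for $k\ge0$. By induction on $q$, the operator $J(a)_{(m)}$ maps $\XX_q$ to $\XX_{q+1}$ for $m<0$, and to $\XX_q$ for $m\ge0$. Hence $\VV_Q=\bigcup_q\XX_q$. By \eqref{eq:comm}, the factors of $N(a_1,\dots,a_q)$ can be reordered modulo $\XX_{q-1}$.

Fix $I$, and order the blocks of each partition $\lambda$ of $I$. Then $N$ defines a section $s_\lambda:V_Q(\lambda)\to\VV_Q(\lambda)$ of the leading term. We claim that
\begin{equation}\label{eq:span}
\XX_q(I)\subset\sum_\lambda s_\lambda(V_Q(\lambda))\circ\mu_\lambda .
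\end{equation}
We use induction on $q$, starting from $\XX_{-1}=0$. By Corollary \ref{cor:H}, it suffices to treat
$$
N(a_1,\dots,a_q)\circ\kappa_{g,r}\circ\mu_\lambda,\qquad g:\{1,\dots,q\}\to\lambda,\quad r=\bigotimes_{B\in\lambda}r_B .
$$

Suppose that $g$ is not injective. After reordering, we may assume $g(q-1)=g(q)$. Then \eqref{J2} merges the last two factors, so the element lies in $\XX_{q-1}$.

Suppose that $g$ is injective. After reordering, we may assume that it preserves the order. Put $b_B=r_Ba_i$ if $B=g(i)$, and $b_B=r_B\vac$ if $B$ is not in the image of $g$. By \eqref{J1}, the element equals $s_\lambda(\bigotimes_Bb_B)\circ\mu_\lambda$. This proves \eqref{eq:span}.

By \eqref{eq:span}, the image of $s_I$ spans $\Theta_I(\VV_Q)$. So the leading term is an isomorphism from $\Theta_I(\VV_Q)$ to $V_Q(I)$.
\end{proof}

We regard $\VV_Q$ as an object of $\VA(\DD(\HH_P))$, through the lax symmetric monoidal inclusion of the heart.

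\begin{lem}\label{lem:exp}
Let $Q,Q'\subset P$ be disjoint. Let $f:P\to P'$ be a partial map, and let $Q''\subset P'$. There are equivalences in $\VA(\DD(\HH_P))$
$$
\VV_Q\otimes\VV_{Q'}\simeq\VV_{Q\sqcup Q'},\qquad f^*\VV_{Q''}\simeq\VV_{f^{-1}Q''},
$$
and $\VV_\emptyset$ is the unit. Under $\Phi$ they become the evident isomorphisms between tensor products of copies of $V$ and $R$.
\end{lem}

\begin{proof}
The functor $\Phi_S$ is symmetric monoidal. If $S'\subset S$ is the part on whose colors $f$ is defined, then $\Phi_Sf^*\simeq\Phi_{S'}\otimes R^{\otimes(S\setminus S')}$, as one checks on $\HH_{P'}$. Recall that $V$ is free over $R$. By Lemma \ref{lem:lattice}(1), $\Phi$ therefore sends the two left-hand sides to $V_{Q\sqcup Q'}$ and $V_{f^{-1}Q''}$.

The left-hand sides are connective. By adjunction, their truncations $H^0$ map as vertex algebras to $V_{Q\sqcup Q'}^\sharp$ and $V_{f^{-1}Q''}^\sharp$. These truncations are generated by the elements $J(a)$. So the maps land in the lattices on the right-hand sides. They become equivalences under $\Phi$, and hence are equivalences by Lemma \ref{lem:lattice}(2). The same argument applies to the unit.
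\end{proof}

\subsection{Construction of the Factorization Algebra}\label{sec:proof}

\begin{thm}\label{thm:realization}
For every $e$-commutative vertex algebra $V$ there is an equivariantly formal $G$-algebra $\A_V$ with $\Omega(\A_V)\cong V$ as vertex algebras over $R$.
\end{thm}

\begin{proof}
A symmetric monoidal $\infty$-category $\mathcal E$ is encoded by the functor $P\mapsto\mathcal E^P$ on finite sets and partial maps. A symmetric monoidal functor is a natural transformation between such functors. So the space of $G$-algebras is the following limit over the twisted arrow category:
\begin{equation}\label{eq:end}
\lim_{f:P\to P'}\Map(\Disk_P,\VA^{P'})=\lim_{f:P\to P'}\ \prod_{p'\in P'}\VA\bigl(\Fun(\Disk_P,\DD)\bigr)^{\simeq}.
\end{equation}
Here $(-)^\simeq$ denotes the space of objects. The transition maps are given by restriction and by the tensor product of vertex algebras. By Theorem \ref{thm:section}, the functors $F_P$ give a map to \eqref{eq:end} from the same limit formed with $\DD(\HH_P)$ in place of $\Fun(\Disk_P,\DD)$.

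We define a point of the latter limit by assigning to $f$ the family $(\VV_{f^{-1}(p')})_{p'\in P'}$. Lemma \ref{lem:exp} supplies the transition equivalences. All these objects lie in the heart, so the mapping spaces between them are discrete. The only coherence to check is therefore the ordinary cocycle condition. A morphism of lattices is determined by its image under $\Phi$, since a lattice for $X$ embeds in $X^\sharp$. After applying $\Phi$, the cocycle condition is the coherence of the tensor product of vector spaces. We thus obtain a $G$-algebra $\A_V$. Its underlying functor is $F_{P}(\VV_{P})$ for $P$ a point.

By the last claim of Theorem \ref{thm:section} and Lemma \ref{lem:lattice}(1), $\A_V(\R^d)$ is the image of the vertex algebra $V$ under $\Mod(R)\to\Fun(BG,\DD)$. The right adjoint of this functor is $(-)^{hG}$. The unit of the adjunction is a map of vertex algebras $V\to\A_V(\R^d)^{hG}$ over $R$. Each weight space of $V$ is free and bounded below. So the underlying $G$-complex of $\A_V(\R^d)$ is $\bar V$ with the trivial action, and the unit is an equivalence. Hence $\A_V$ is equivariantly formal and $\Omega(\A_V)\cong V$.
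\end{proof}

\section{Application: Vertex Algebras from Manifolds}\label{sec:app}

For each freely generated $V$, the complexes $\A_V(M)$ satisfy the gluing law \eqref{eq:gluing}, and their cohomology is $V[M]$. It remains to supply examples of $V$.

\subsection{Surfaces}

Let $G=SO(2)$, so that $R=\C[e]$. Let $W$ be a vertex algebra in degree zero with an exhaustive weight-graded filtration $\vac\in W_{\le0}\subset W_{\le1}\subset\cdots$. Suppose that $(W_{\le p})_{(n)}W_{\le q}$ lies in $W_{\le p+q}$ for all $n$, and in $W_{\le p+q-1}$ for $n\ge0$, where $W_{\le-1}=0$. Then the Rees algebra $V=\bigoplus_pe^pW_{\le p}$ is $e$-commutative.

Suppose that $V$ is freely generated and that $W_{\le1}$ contains a conformal vector of central charge $c$. By Corollary \ref{cor:c}, the compactification on a closed surface of genus $g$ has central charge $(2-2g)c$.

\subsection{Four-manifolds}

Let $G=SO(4)$ and $\bA=\C[\epsilon_1,\epsilon_2]$. Then $R=\C[p_1,e]\subset\bA$, with $p_1=\epsilon_1^2+\epsilon_2^2$ and $e=\epsilon_1\epsilon_2$. Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $r$, with dual Coxeter number $h^\vee$ and basic invariants of degrees $d_1,\dots,d_r$.

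Let $\pi$ be the Heisenberg vertex algebra over $\bA$ generated by the Cartan subalgebra $\mathfrak h$, placed in degree $2$, with $u_{(1)}v=-\epsilon_1\epsilon_2(u,v)$. For a simple root $\alpha_i$, let $\pi_i\subset\pi\otimes\Frac(\bA)$ be the subalgebra generated by $\alpha_i^\perp$ and
$$
\alpha_i^2-2(\epsilon_1+\epsilon_2)T\alpha_i .
$$
Put $\mathcal W_\bA=\pi\cap\bigcap_i\pi_i$. Over $\Frac(\bA)$ this is the principal $\mathcal W$-algebra at level $-h^\vee-\epsilon_2/\epsilon_1$ \cite[Chapter 15]{FBZ}.

We use the following result of Braverman, Finkelberg and Nakajima \cite[Appendix B]{BFN}. The algebra $\mathcal W_\bA$ is freely generated over $\bA$ by homogeneous elements of conformal weights $d_1,\dots,d_r$, whose reductions in $\pi$ at $\epsilon_1=\epsilon_2=0$ are the basic Weyl invariants.

\begin{thm}\label{thm:four}
There is an equivariantly formal $SO(4)$-algebra $\A_{\mathfrak g}$ with $\Omega(\A_{\mathfrak g})\otimes_R\bA\cong\mathcal W_\bA$. For a closed oriented four-manifold $M$, the vertex algebra $H^\bullet\A_{\mathfrak g}(M)$ is freely generated by $r$ copies of $H_\bullet(M)$, of conformal weights $d_1,\dots,d_r$. It is conformal, with central charge
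$$
r\,\chi(M)+h^\vee\dim\mathfrak g\,\bigl(2\chi(M)+3\sigma(M)\bigr).
$$
It depends only on the ring $H^\bullet(M;\C)$ and the fundamental class.
\end{thm}

\begin{proof}
The Weyl group $\Gamma$ of $SO(4)$ is generated by the commuting involutions $\epsilon_1\leftrightarrow\epsilon_2$ and $\epsilon_i\mapsto-\epsilon_i$. Let the first act trivially on $\mathfrak h$, and let the second act by the longest element of the Weyl group of $\mathfrak g$. This defines a semilinear action on $\pi$ that permutes the $\pi_i$. So it preserves $\mathcal W_\bA$. It fixes the basic invariants, so averaging gives $\Gamma$-invariant free generators. Hence $V=\mathcal W_\bA^\Gamma$ is freely generated over $R=\bA^\Gamma$.

The algebra $\pi$ is commutative modulo $e$, and $\pi/\mathcal W_\bA$ is torsion-free. So $V$ is $e$-commutative. Put $\A_{\mathfrak g}=\A_V$.

Let $(u_k)$ be an orthonormal basis of $\mathfrak h$ and let $\rho$ be the Weyl vector. The element $\tau=-\frac12\sum_ku_k^2+(\epsilon_1+\epsilon_2)T\rho$ lies in $V$. The vector $\tau/e$ is conformal, with central charge $r+12(\rho,\rho)(\epsilon_1+\epsilon_2)^2/e$. Since $12(\rho,\rho)=h^\vee\dim\mathfrak g$, we get
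$$
\gamma=re+h^\vee\dim\mathfrak g\,(p_1+2e).
$$
Now apply Theorem \ref{thm:compactification} and Corollary \ref{cor:c}. On each component of $M$ we have $\int e=\chi$ and $\int p_1=3\sigma$. These formulas also show that the characteristic classes are determined by the oriented cohomology ring.
\end{proof}

\subsection{Calabi--Yau Threefolds}

Let $G=SU(3)\times U(1)$ act on $\C^3$ through the first factor. Then $R=\C[c_2,c_3,x]$ and $e=c_3$. Here $x$ is the first Chern class of $U(1)$, and $c_2,c_3$ are the elementary symmetric functions of $\epsilon_1,\epsilon_2,\epsilon_3$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. We write $t=\epsilon_3$ and keep $\bA=\C[\epsilon_1,\epsilon_2]$.

\begin{prop}\label{prop:Winfty}
There is a $c_3$-commutative vertex algebra $V$ over $R$, freely generated by elements $w_j$ of conformal weight $j$ and degree $2j+2$, for $j\ge1$. The vector $-w_2/c_3$ is conformal, with central charge $(x^3+c_2x)/c_3$.
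\end{prop}

\begin{proof}
\emph{Step 1: an ambient algebra.}
Let $H=\bA[h,h',h'',\dots]$ be the Heisenberg algebra with $h_{(1)}h=-\epsilon_1\epsilon_2$. For $f_1,\dots,f_m\in H$, define
$$
[f_1|\cdots|f_m]=\Bigl(t^m\sum_{1\le i_1<\dots<i_m\le N}f_1^{(i_1)}\cdots f_m^{(i_m)}\Bigr)_{N\ge1}\ \in\ \prod_NH^{\otimes_\bA N}.
$$
Let $\Sh$ be the $\bA$-span of these words.

Take the letters to be monomials, and fix a sequence of nonconstant monomials. Its coefficient in a word is a polynomial in the gaps between the positions that it occupies, including the two outer gaps. Up to a power of $t$, this polynomial is a product of binomial coefficients, one for each run of letters $1$. Such products are linearly independent. So the words in monomials form a basis of $\Sh$, and an element of $\Sh$ is zero if its components vanish for all large $N$.

A product of two words is a sum over the ways to interleave two increasing sequences, with coincidences allowed. Each coincidence contributes a factor $t$. So $\Sh$ is a vertex subalgebra. A nonnegative product requires a coincidence and a contraction, so it is divisible in $\Sh$ by $t\epsilon_1\epsilon_2=c_3$. We let $x$ act as the central element $[1]=(Nt)_N$.

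Modulo $\epsilon_1,\epsilon_2$, the algebra $\Sh$ is a shuffle algebra. By Radford's theorem \cite{Rad}, it is a polynomial algebra, and any basis of the letters is part of a system of generators. In particular $\Sh$ is free over $\bA[x]$.

\emph{Step 2: the generators.}
Write $h_k=h^{(k)}$ and $\rho_k=k-\frac{N+1}2$. Define
\begin{align*}
w_1&=t\sum_kh_k,\qquad\qquad w_2=t\sum_k\Bigl(\frac{h_k^2}2-t\rho_kh_k'\Bigr),\\
w_3&=t\sum_k\Bigl(\frac{h_k^3}3-t\rho_kh_kh_k'+\frac{t^2}2\Bigl(\rho_k^2-\frac{N^2-1}{12}\Bigr)h_k''\Bigr)-\frac{t^2}2\sum_{i<k}(h_ih_k'-h_i'h_k).
\end{align*}
These lie in $\Sh$, because $t\rho_k$ and $tN$ are polynomials in $t$, $t(k-1)$ and $t(N-k)$. For $j\ge3$, put
$$
w_{j+1}=-\frac{(w_3)_{(1)}w_j}{(j+1)\,c_3}\ \in\ \Sh .
$$
By induction and Wick's theorem, $w_j$ equals $[h^j]/j$ plus terms with fewer than $j$ factors of $h$ and its derivatives.

The letters $[1]$ and $[T^kh^j]$ are linearly independent. By Step 1, the ordered monomials in the $T^kw_j$ are therefore linearly independent modulo $\epsilon_1,\epsilon_2,x$. So they are part of an $\bA[x]$-basis of $\Sh$. Let $V$ be their $R$-span.

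Suppose we know that their span over $\Frac(R)$ is closed under all products. Then for $a,b\in V$, the coefficients of $a_{(n)}b$ lie in $\Frac(R)\cap\bA[x]=R$. For $n\ge0$ the same holds for $c_3^{-1}a_{(n)}b$. So $V$ is $c_3$-commutative and freely generated.

Let $B\subset\Sh\otimes\Frac(\bA[x])$ be the vertex algebra over $\Frac(R)$ generated by $w_1,w_2,w_3$. It contains all the monomials. By a dimension count, it suffices to show that $B$ is strongly generated by one element in each positive integer weight.

\emph{Step 3: triality.}
Fix $N\ge3$ and work over $\Frac(\bA)$. The coefficients of the Miura operator
$$
(t\partial+h_1)\cdots(t\partial+h_N)=\sum_jU_j\,(t\partial)^{N-j}
$$
generate $\mathcal W(\mathfrak{gl}_N)$. This algebra is the tensor product of $\mathcal W(\mathfrak{sl}_N)$ and the Heisenberg algebra of $w_1=tU_1$. Expanding the operator shows that $w_2$ and $w_3$ differ from $t(\frac12U_1^2-U_2)$ and $t(\frac13U_1^3-U_1U_2+U_3)$ by derivatives of elements of $\mathcal W(\mathfrak{gl}_N)$. So they lie in this algebra.

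The vector $L=-w_2/c_3$ is conformal. With $y=t^2/\epsilon_1\epsilon_2$ and $x=Nt$, its central charge is
$$
N+(N^3-N)y=(x^3+c_2x)/c_3 .
$$
The vector $w_1$ is primary. The vector $w_3$ is killed by $L_{(2)}$, as follows from the identity $\sum_i\operatorname{sgn}(k-i)\rho_i=\rho_k^2-\frac{N^2-1}4$. Wick's theorem, applied to the cubic, quadratic and linear parts of $w_3$, gives
\begin{align*}
(w_3)_{(5)}w_3&=-\frac{t^2(\epsilon_1\epsilon_2)^3N}{6}\Bigl(4+(N-1)(5N+8)\,y+(N^2-1)(N^2-4)\,y^2\Bigr)\\
&=-\frac{c_3x}6\bigl(x^4+5c_2x^2+3c_3x+4c_2^2\bigr).
\end{align*}

Now put
$$
\bar L=L+\frac{w_1^2}{2c_3x},\qquad \bar w=w_3+\frac{2c_3}{x}\,w_1\bar L-\frac{w_1^3}{3x^2}.
$$
Then $\bar L$ is the conformal vector of $\mathcal W(\mathfrak{sl}_N)$. The quasi-primary vectors of weight $3$ are spanned by $w_1^3$, $w_1\bar L$ and the primary generator of $\mathcal W(\mathfrak{sl}_N)$. The derivative-free part of $\bar w$ is $\frac t3\sum_k(h_k-U_1/N)^3$, which is invariant under a simultaneous translation of the $h_k$. So $\bar w$ is this primary generator. The central charge $\bar c$ of $\bar L$ and the norm $\nu=\bar w_{(5)}\bar w$ are
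$$
\bar c=\frac1{c_3}\prod_{i=1}^3(x-\epsilon_i),\qquad \nu=-\frac{c_3}{6x}\prod_{i=1}^3(x-\epsilon_i)(x-2\epsilon_i).
$$

Linshaw \cite{Lin} constructed a vertex algebra $\mathcal W(c,\ell)$ over $\C[c,\ell]$. It is freely generated by a Virasoro vector, a primary vector $W^3$ of norm $c/3$, and the vectors $W^{j+1}=W^3_{(1)}W^j$. It has an automorphism $W^3\mapsto-W^3$. He proved that $\mathcal W(\mathfrak{sl}_N)$ is a quotient of its specialization at $c=\bar c$ and
$$
\ell=\frac{(N-1)(N+1)}{(N-2)\bigl(3N^2-N-2+\bar c\,(N+2)\bigr)}=\frac{c_3}{\prod_{i}(x-2\epsilon_i)} .
$$
Consequently the operator products of $\bar L,\ \bar w,\ \bar w_{(1)}\bar w,\dots$ close on normally ordered polynomials in these vectors. Because of the automorphism, the coefficients are universal rational functions of $\bar c$, $\ell$ and $\nu$.

The three quantities $\bar c,\ell,\nu$ are symmetric in $\epsilon_1,\epsilon_2,\epsilon_3$, so they lie in $\Frac(R)$. The relations hold for all large $N$. By Step 1, they hold in $\Sh\otimes\Frac(\bA[x])$. Hence $B$ is strongly generated over $\Frac(R)$ by $w_1,\bar L,\bar w,\bar w_{(1)}\bar w,\dots$, as required.
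\end{proof}

\begin{thm}\label{thm:CY}
Let $V$ be the algebra of Proposition \ref{prop:Winfty}. Let $Y$ be a closed six-manifold with an $SU(3)$-structure, and let $D\in H^2(Y;\Z)$. The vertex algebra $H^\bullet\A_V(Y,D)$ is freely generated by the elements $J_\alpha(w_j)$, where $j\ge1$ and $\alpha$ runs over a basis of $H_\bullet(Y)$. It is conformal, with central charge
$$
\int_Y\bigl(D^3+c_2(Y)D\bigr),
$$
and its graded Euler characteristic is $\prod_{k\ge1}(1-q^k)^{-k\chi(Y)}$.
\end{thm}

\begin{proof}
The $SU(3)$-structure and the line bundle with first Chern class $D$ define a $G$-structure on $Y$. Apply Theorems \ref{thm:realization} and \ref{thm:compactification}, and Corollary \ref{cor:c} with $\tau=-w_2$. In conformal weight $k$ there are exactly $k$ elements $T^{k-j}w_j$, all of even degree. This gives the product formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015), 1045--1084.

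\bibitem{AFT} D. Ayala, J. Francis and H. L. Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017), 293--362.

\bibitem{BBBDN} C. Beem, D. Ben-Zvi, M. Bullimore, T. Dimofte and A. Neitzke, \emph{Secondary products in supersymmetric field theory}, Ann. Henri Poincar\'e 21 (2020), 1235--1310.

\bibitem{Ber} J. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006), 1925--1955.

\bibitem{BCH} P. Boavida de Brito, J. Cirici and G. Horel, \emph{Equivariant formality of the little disks operad}, arXiv:2501.03726.

\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Instanton moduli spaces and $\mathcal W$-algebras}, Ast\'erisque 385 (2016), arXiv:1406.2381.

\bibitem{But} D. Butson, \emph{Equivariant localization in factorization homology and applications in mathematical physics I: Foundations}, arXiv:2011.14988.

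\bibitem{But2} D. Butson, \emph{Vertex algebras from divisors on Calabi--Yau threefolds}, arXiv:2312.03648.

\bibitem{CH} J. Cirici and G. Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1071--1104.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem{FG} B. Feigin and S. Gukov, \emph{$\mathrm{VOA}[M_4]$}, arXiv:1806.02470.

\bibitem{FGK} J. Francis, O. Gwilliam and R. Kaipa, \emph{Quantization of Betti mapping stacks}, arXiv:2611.16137.

\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, second edition, American Mathematical Society, 2004.

\bibitem{GG} M. Gaberdiel and R. Gopakumar, \emph{Triality in minimal model holography}, JHEP 07 (2012), 127.

\bibitem{GRZ} D. Gaiotto, M. Rap\v{c}\'ak and Y. Zhou, \emph{Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection}, arXiv:2309.16929.

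\bibitem{GS} J. Giansiracusa and P. Salvatore, \emph{Formality of the framed little $2$-discs operad and semidirect products}, Contemp. Math. 519 (2010), 115--121.

\bibitem{HKK} G. Horel, M. Krannich and A. Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.

\bibitem{JF} T. Johnson-Freyd, \emph{Poisson AKSZ theories and their quantizations}, arXiv:1307.5812.

\bibitem{KW} A. Khoroshkin and T. Willwacher, \emph{Real models for the framed little $n$-disks operads}, arXiv:1705.08108, revised version.

\bibitem{Kn} B. Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. 22 (2018), 4013--4066.

\bibitem{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem{Li} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005), 391--411.

\bibitem{LYZ} S. Li, P. Yang and J. Zhou, \emph{On the formality of configuration spaces of $\R^{n'}\times\C^n$}, arXiv:2608.28200.

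\bibitem{Lin} A. Linshaw, \emph{Universal two-parameter $\mathcal W_\infty$-algebra and vertex algebras of type $\mathcal W(2,3,\dots,N)$}, Compos. Math. 157 (2021), 12--82.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, September 2017 version.

\bibitem{MSW} J. Maldacena, A. Strominger and E. Witten, \emph{Black hole entropy in M-theory}, JHEP 12 (1997), 002.

\bibitem{NW} F. Naef and T. Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem{Neg} A. Negu\c{t}, \emph{$W$-algebras associated to surfaces}, Proc. Lond. Math. Soc. 124 (2022), 601--679.

\bibitem{Pro} T. Proch\'azka, \emph{Exploring $\mathcal W_\infty$ in the quadratic basis}, arXiv:1411.7697.

\bibitem{Rad} D. Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979), 432--454.

\bibitem{Sev} P. \v{S}evera, \emph{Formality of the chain operad of framed little disks}, Lett. Math. Phys. 93 (2010), 29--35.

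\end{thebibliography}
\end{document}
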